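\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\pt}{\widetilde{\mathfrak{p}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\V}{\mathfrak{V}}
\newcommand{\DD}{\mathfrak{D}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\Z}{\mathfrak{Z}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\nn}{\mathsf{n}}
\DeclareMathOperator{\Log}{Log}

\begin{document}

\title{Nonlinear functionals of the Pitman--Yor process: the scope of Cifarelli--Regazzini-type identities and the law of the Gini mean difference}
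\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Cifarelli--Regazzini identity and its inversion give the exact law of the mean of a Dirichlet or Pitman--Yor process. Dolera and Favaro recently extended this method to the variance, and asked whether it reaches higher moments, general polynomial functionals and the Gini mean difference. We answer these questions. First, we obtain the density of every functional defined by a regular finite system of estimating equations. This covers the joint law of any number of moments, all central moments, skewness and kurtosis. Second, we show that the method essentially stops there: a finite-dimensional analytic identity, valid for all base probability measures, can exist only if the influence functions of the functional form a finite-dimensional family. A polynomial functional has such an identity if and only if it has finite rank, and the Gini mean difference has none. Third, we find the law of the Gini mean difference all the same. Its generalized Cauchy--Stieltjes transform of order $\theta/2$ is an integral of a one-dimensional heat kernel. Inversion gives its distribution function and density, and the distribution function of the Gini index, for every non-degenerate base probability measure on $[0,1]$. In the uniform case the kernel is computed explicitly.
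\end{abstract}

\section{Introduction}\label{sec1}

A nonparametric prior is usually elicited, and its posterior reported, through a few summaries of the unknown distribution: a mean, a coefficient of skewness, an index of inequality. For the Dirichlet process of \citet{Fer73}, the exact law of the mean was found by \citet{CR90}, who computed a generalized Cauchy--Stieltjes transform and inverted it. Corresponding results are now available for the Pitman--Yor process \citep{Tsi99,KT04,JLP08} and for normalized completely random measures \citep{RLP03}; see \citet{LP09} for a survey.

Among the classical nonlinear summaries, only the variance has been treated as fully. Its law under the Dirichlet process was obtained by \citet{CM00}. Recently, \citet{DF26} proved and inverted a Cifarelli--Regazzini-type identity for the Pitman--Yor variance, and gave a transform identity for the covariance. They posed two problems \citep[Section~5.2]{DF26}. The first is to treat higher moments and general polynomial functionals, reaching distributions and not only transforms. The second is to treat the Gini mean difference. The present paper addresses both, and determines for which polynomial functionals an identity of their kind exists.

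\subsection{Background}

Throughout, $\alpha\in[0,1)$, $\theta>0$, and $\pt$ is a Pitman--Yor process with parameters $(\alpha,\theta)$ and base probability measure $\G$ on a Polish space $\X$. The case $\alpha=0$ is the Dirichlet process. We write $Pf:=\int f\,\ud P$ and use principal branches. Let $\LL$ be the class of measurable $f$ with $\G|f|^\alpha<+\infty$ if $\alpha>0$, and with $\G\log(1+|f|)<+\infty$ if $\alpha=0$. For $f\in\LL$ with $\inf\Re f>0$, the Cifarelli--Regazzini and Tsilevich identities read
\begin{equation}\label{eq:CR}
\EE\bigl[(\pt f)^{-\theta}\bigr]=\Psi(f):=
\begin{cases}
(\G f^\alpha)^{-\theta/\alpha},&\alpha\in(0,1),\\
\exp\{-\theta\,\G\Log f\},&\alpha=0.
\end{cases}
\end{equation}
Inside $\Psi$, the letter $x$ will denote the variable of integration. For the variance $\V$ and $\theta>1/2$, the identity of \citet{DF26} is
\begin{equation}\label{eq:DF}
\EE\bigl[(z+\V)^{-(\theta-1/2)}\bigr]=\frac{1}{B(1/2,\theta-1/2)}\int_\R\Psi\bigl(z+(x-s)^2\bigr)\,\ud s.
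\end{equation}
When $\X=[0,1]$, the mean and the Gini mean difference are
\begin{displaymath}
\M:=\int x\,\pt(\ud x),\qquad \DD:=\iint|x-x'|\,\pt(\ud x)\,\pt(\ud x')\in[0,1/2],
\end{displaymath}
and the Gini index is $\DD/(2\M)$.

\subsection{Our contributions}

\paragraph{\normalfont\itshape Functionals defined by estimating equations.}
Let $U\subset\R^n$ be open. For $v\in U$, let $g_v:\X\to\R^n$ be measurable, and continuously differentiable in $v$ with Jacobian matrix $\nabla g_v$. We consider the root $\Z$ of $\pt g_v=0$ under the following assumptions.
\begin{itemize}
\item[(A1)] For every compact $C\subset U$, $\sup_{v\in C}|g_v|\in\LL$ and $\sup_{v\in C}|\nabla g_v|\in L^n(\G)$.
\item[(A2)] Almost surely, $v\mapsto\pt g_v$ is one-to-one, has positive Jacobian determinant $J(v)$, and vanishes at a point $\Z\in U$.
\item[(A3)] $\G\{\xi\cdot g_v\neq0\}>0$ for all $v\in U$ and $\xi\in\R^n\setminus\{0\}$.
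\end{itemize}
With $u=(u_{jk})$ a real $n\times n$ matrix, define
\begin{displaymath}
\Psi_v(f):=\det\Bigl(i\frac{\partial}{\partial u_{jk}}\Bigr)\Psi\Bigl(f+i\sum_{j,k}u_{jk}(\nabla g_v)_{jk}\Bigr)\Big|_{u=0}.
\end{displaymath}

\begin{thm}\label{thm:density}
Assume {\rm(A1)--(A3)}.
\begin{itemize}
\item[i)] For every $\theta>0$, $\Z$ has a density. It is the limit in $L^1(U)$, as $\epsilon\downarrow0$, of
\begin{equation}\label{eq:qeps}
q_\epsilon(v):=\frac1{(2\pi)^n}\int_{\R^n}\Psi_v\bigl(1+\epsilon|\xi|+i\xi\cdot g_v\bigr)\,\ud\xi.
\end{equation}
\item[ii)] Let $\theta>n$. If $\alpha=0$, assume also that $\theta\,\G\{\xi\cdot g_v\ne0\}>n$ for all $v\in U$ and $\xi\neq0$. Then \eqref{eq:qeps} converges absolutely at $\epsilon=0$, and $q_0$ is a continuous density of $\Z$. If moreover $J\equiv1$, then
\begin{equation}\label{eq:q0}
q_0(v)=\frac{\Gamma(\theta)}{(2\pi)^n\Gamma(\theta-n)}\int_{\R^n}\Psi(1+i\xi\cdot g_v)\,\ud\xi.
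\end{equation}
\end{itemize}
\end{thm}

The choice $g_v=v-\varphi$ gives the joint density of $n$ linear functionals $\pt\varphi$, and hence the distribution function of any polynomial in them. Often far fewer equations suffice. Let $\G$ be atomless on $\R$ with a finite moment of order $2k-2$, where $k\geq2$. For $\theta>2$, the $k$-th central moment of $\pt$ has density
\begin{equation}\label{eq:central}
t\mapsto\frac{(\theta-1)(\theta-2)}{4\pi^2}\int_\R\int_{\R^2}\Psi\bigl(1+i\xi_1(y-x)+i\xi_2\{t-(x-y)^k\}\bigr)\,\ud\xi\,\ud y.
\end{equation}
The number of integrations does not depend on $k$.

\paragraph{\normalfont\itshape The scope of the method.}
We next isolate the structure of \eqref{eq:DF}. Let $E\subset\X$ be finite, and let $\Phi$ be a real functional that is continuous on the simplex of probability measures on $E$ and $C^\infty$ in its interior. For $r\ge1$, we say that $\Phi$ has an \emph{$r$-parameter identity on $E$} if
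\begin{equation}\label{eq:identity}
\EE\bigl[(z+\Phi(\pt))^{-p}\bigr]=\int_{\mathcal F}\Psi(f)\,m_z(\ud f)\qquad\text{for all }z\in\mathcal I\text{ and all }\G\text{ on }E.
\end{equation}
Here $p>0$, $\mathcal I$ is a non-degenerate compact interval on which $z+\Phi>0$, and the $m_z$ are finite complex measures. The set $\mathcal F\subset\{f\in\C^E:\Re f>0\}$ is a finite union of images of $[0,1]^r$ under maps that are real-analytic near $[0,1]^r$. These objects may depend on $E$, $\alpha$ and $\theta$, but not on $\G$. Note that $z$ counts as a parameter when it appears in $f$.

Thus \eqref{eq:CR} is a one-parameter identity for the mean. The substitution $s=\tan t$ turns \eqref{eq:DF} into a two-parameter identity, with $f=(x\cos t-\sin t)^2+z\cos^2t$ and measure proportional to $\cos^{2\theta-2}t\,\ud t$ on $[-\pi/2,\pi/2]$.

For $w\in(0,+\infty)^E$, put $|w|:=\sum_xw_x$ and $\Phi_E(w):=\Phi(w/|w|)$. At a probability vector, $\nabla\Phi_E$ is the influence function of $\Phi$. Let $\rho_E(\Phi)$ be the maximal rank of the Hessian of $\Phi_E$, that is, the dimension of the cone generated by the influence functions. A \emph{polynomial functional} is $\Phi(P)=\int h\,\ud P^{\otimes m}$ with $h$ bounded, measurable and symmetric. It has \emph{finite rank} if it is a polynomial in finitely many $P\varphi_j$, with $\varphi_j$ bounded and measurable.

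\begin{thm}\label{thm:scope}
Fix $\alpha\in[0,1)$ and $\theta>0$.
\begin{itemize}
\item[i)] If $\Phi$ has an $r$-parameter identity on $E$, then $\rho_E(\Phi)\leq r+1$.
\item[ii)] A polynomial functional has, for some $r$, an $r$-parameter identity on every finite set if and only if it has finite rank. In that case a single identity holds for all $\G$ on $\X$.
\item[iii)] On a set of $n$ real points, an identity for the Gini mean difference needs at least $n-1$ parameters. On a set of more than $k$ real points, an identity for the $k$-th central moment needs at least two parameters if $k=2$, and at least three if $k\geq3$.
\end{itemize}
\end{thm}

Hence \eqref{eq:DF} is optimal, and no higher central moment has an identity of that form with a single integral. For the Gini mean difference no finite number of integrals suffices. Moreover, part i) forces $\Phi$ to be defined by finitely many estimating equations near a point of maximal rank; see Section~\ref{sec:converse}.

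\paragraph{\normalfont\itshape The Gini mean difference.}
For $\DD$, the scalar exponential behind \eqref{eq:CR} is replaced by an ordered exponential of operators. Let $\G$ be any probability measure on $[0,1]$, and let $\nn_\sigma(b):=(2\pi\sigma)^{-1/2}e^{-b^2/(2\sigma)}$ for $b\in\C$. For a continuous $V:\R\to\C$ with $\Re V\ge0$, let $k^V(w,w')$ be the fundamental solution, from $x=0$ to $x=1$, of the heat equation
\begin{equation}\label{eq:heat}
\ud k=\partial_{w'}^2k\,\ud x-V(w')\,k\,\G(\ud x).
\end{equation}
Its meaning for general $\G$ is given in Section~\ref{sec:kernel}. Set
\begin{displaymath}
K(b,v):=
\begin{cases}
k^{\theta\Log(1+iw)}\bigl(b-\frac v2,b+\frac v2\bigr),&\alpha=0,\\[4pt]
\displaystyle\frac1{\Gamma(\theta/\alpha)}\int_0^{+\infty}c^{\theta/\alpha-1}k^{c(1+iw)^\alpha}\bigl(b-\tfrac v2,b+\tfrac v2\bigr)\,\ud c,&\alpha\in(0,1).
\end{cases}
\end{displaymath}
For $a,v\in\R$ and $\zeta,\eta\in\C$ with $\Re\zeta>0$, set
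\begin{align*}
\Delta(a,v)&:=\pi^{-3/2}\,\Im\Bigl\{e^{i\pi\theta/2}\int_\R K(b,v)\,e^{-(a+b-i)^2}\,\ud b\Bigr\},\\
\Lambda(\zeta,\eta)&:=\Gamma(\theta)\,\zeta^{1-\theta}e^{-\zeta^2/2-\zeta\eta-\eta^2}\int_{\R^2}e^{-\zeta a+\eta v}\Delta(a,v)\,\ud a\,\ud v.
\end{align*}

\begin{thm}\label{thm:gini}
Let $\alpha\in[0,1)$ and $\theta>0$, and let $\G$ be any probability measure on $[0,1]$. The integrals defining $K$, $\Delta$ and $\Lambda$ converge absolutely, and the following hold.
\begin{itemize}
\item[i)] For every $z>1/2$,
\begin{equation}\label{eq:giniCR}
\EE\bigl[(z-\DD)^{-\theta/2}\bigr]=\frac{2^{1-\theta/2}\,\Gamma(\theta)}{\Gamma(\theta/2)}\int_{\R^2}K(b,v)\,\nn_{z-1/2}(b-i)\,\ud b\,\ud v.
\end{equation}
\item[ii)] $\EE\exp\{-\zeta^2\DD/2-2\zeta\eta\M\}=\Lambda(\zeta,\eta)$ whenever $\Re\zeta>0$.
\item[iii)] Let $\G$ be non-degenerate, and put $\zeta_t:=(1+i)\sqrt t$ and $c_j:=\Re\Lambda(\zeta_{2\pi j},0)$. Then, with uniform convergence on $[0,1/2]$,
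\begin{equation}\label{eq:ginicdf}
\PP(\DD\le y)=2y+\frac2\pi\sum_{j\ge1}\frac{c_j}{j}\sin(2\pi jy).
\end{equation}
The law of $\DD$ has density $2+4\lim_{s\uparrow1}\sum_{j\geq1}s^jc_j\cos(2\pi jy)$, where the limit holds almost everywhere and in $L^1(0,1/2)$. For $\gamma\in[0,1]$,
\begin{equation}\label{eq:giniindex}
\PP\Bigl(\frac{\DD}{2\M}\le\gamma\Bigr)=\frac12+\frac1\pi\lim_{T\to+\infty}\int_0^T\Im\Lambda\Bigl(\zeta_t,-\frac{\gamma\zeta_t}2\Bigr)\frac{\ud t}t.
\end{equation}
\end{itemize}
\end{thm}

One kernel, which involves neither $z$ nor the frequency, thus carries the joint law of $(\M,\DD)$. Proposition~\ref{prp:uniform} computes it explicitly for the uniform $\G$, and thereby for every $\G$ made of a histogram and finitely many atoms. The latter class includes the posterior of a Dirichlet process with uniform base probability measure.

\subsection{Related work}

For the Dirichlet process, \citet{RGD02} gave a form of the law of a vector of means, and \citet{LR04} proved its absolute continuity. These are the results closest to Theorem~\ref{thm:density}. The Jacobian factor in \eqref{eq:qeps} is that of the Kac--Rice formula, used for sampling distributions of estimators by \citet{Sko90}. The convergence in part i) rests on the stratification method of \citet{DLS98}.

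We know of no earlier impossibility result for identities like \eqref{eq:DF}. The proof of Theorem~\ref{thm:scope} uses an auxiliary polynomial, a standard device in transcendence theory and pluripotential theory. The number of estimating equations needed to describe a functional is studied, for other purposes, in the theory of elicitation \citep{FK21,Jia26}.

The idea of linearizing $\DD$ by a Brownian motion is due to \citet[Section~5.2]{DF26}, who left open the evaluation of the resulting expectation. We evaluate it by the method of \citet{Kac49}, as is done for Brownian areas \citep{Jan07}, and by the Liouville--Green construction \citep[Chapter~6]{Olv74}. The contour shift that gives the Wronskian is familiar from reflectionless potentials \citep{HAL15}.

\subsection{Organization of the paper}

Section~\ref{sec2} recalls the Pitman--Yor process and proves a completeness property. Sections~\ref{sec3}, \ref{sec4} and \ref{sec5} prove Theorems~\ref{thm:density}, \ref{thm:scope} and \ref{thm:gini}, respectively. Section~\ref{sec6} discusses posterior distributions and open problems.

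\section{Pitman--Yor processes and a completeness property}\label{sec2}

\subsection{Representations of the process}

Write $\pt=\sum_{j\ge1}\omega_j\delta_{X_j}$. Here $\omega_j=B_j\prod_{l<j}(1-B_l)$, with $B_j\sim\mathrm{Beta}(1-\alpha,\theta+j\alpha)$ and $X_j\sim\G$, all independent. For each $N$,
\begin{equation}\label{eq:split}
\pt=\sum_{j\le N}\omega_j\delta_{X_j}+\Bigl(1-\sum_{j\le N}\omega_j\Bigr)\pt_N.
\end{equation}
The vector $\omega=(\omega_1,\ldots,\omega_N)$ has a Lebesgue density and is independent of $\mathscr F_N:=\sigma(X_1,\ldots,X_N,\pt_N)$.

If $\alpha>0$ and $\G$ has $n$ atoms, of masses $\gamma_1,\ldots,\gamma_n$ with sum one, then by \citet[Proposition~14]{PY97}
\begin{equation}\label{eq:tilt}
\EE H(\pt)=c_{\alpha,\theta}\,\EE\bigl[|Y|^{-\theta}H(Y/|Y|)\bigr],\qquad Y_j=\gamma_j^{1/\alpha}S_j,
\end{equation}
where $c_{\alpha,\theta}>0$ and the $S_j$ are independent with $\EE e^{-tS_j}=e^{-t^\alpha}$.

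For $f\in\LL$ one has $\pt|f|<+\infty$ almost surely, and \eqref{eq:CR} is classical for real $f$; see \citet{CR90}, \citet{Tsi99} and \citet[Theorem~1]{LR04}. It extends to complex simple functions by analytic continuation, and then to all $f\in\LL$ with $\inf\Re f>0$ by dominated convergence. No branch problem arises, because
\begin{equation}\label{eq:sector}
\Re\,\G f^\alpha\ge\cos(\pi\alpha/2)\,\G|f|^\alpha .
\end{equation}

\subsection{Completeness with respect to the base probability measure}

\begin{lem}\label{lem:complete}
Let $D$ be continuous on $[0,+\infty)^n\setminus\{0\}$ and homogeneous of degree $-\theta$. If $\EE D(\pt)=0$ for every $\G$ on $\{1,\ldots,n\}$, then $D\equiv0$.
\end{lem}

\begin{proof}
Let $\alpha=0$. In the coordinates $u_j=\log(w_j/w_n)$, the hypothesis states that
\begin{displaymath}
\int_{\R^{n-1}}D(e^{u_1},\ldots,e^{u_{n-1}},1)\,e^{\theta\sum_{j<n}\gamma_ju_j}\,\ud u=0
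\end{displaymath}
for $(\gamma_1,\ldots,\gamma_{n-1})$ in an open set, with absolute convergence. Uniqueness of Laplace transforms gives $D\equiv0$.

Let $\alpha>0$. The function $b(u):=e^{\theta\sum_ju_j/n}D(e^{u_1},\ldots,e^{u_n})$ is bounded, by the inequality between arithmetic and geometric means. By \eqref{eq:tilt} and homogeneity,
\begin{displaymath}
\EE\Bigl[b(u_1+\log S_1,\ldots,u_n+\log S_n)\prod_jS_j^{-\theta/n}\Bigr]=0,\qquad u\in\R^n.
\end{displaymath}
So $b$ is orthogonal to all translates of an integrable function whose Fourier transform is
\begin{displaymath}
\prod_j\EE S_j^{-\theta/n+it_j}=\prod_j\frac{\Gamma(1+(\theta/n-it_j)/\alpha)}{\Gamma(1+\theta/n-it_j)}.
\end{displaymath}
This never vanishes. By Wiener's theorem the translates span a dense subspace of $L^1(\R^n)$, so $b\equiv0$.
\end{proof}

\section{Functionals defined by estimating equations}\label{sec3}

\subsection{Two lemmas}

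Let $\kappa_\epsilon(y):=(2\pi)^{-n}\int_{\R^n}e^{-\epsilon|\xi|-i\xi\cdot y}\,\ud\xi$ be the Cauchy density on $\R^n$ with scale $\epsilon>0$.

\begin{lem}\label{lem:cauchy}
For $b>0$, $\lambda>n$ and $y\in\R^n$,
\begin{displaymath}
\frac1{(2\pi)^n}\int_{\R^n}(b+\epsilon|\xi|+i\xi\cdot y)^{-\lambda}\,\ud\xi=\frac{\Gamma(\lambda-n)}{\Gamma(\lambda)}\,b^{n-\lambda}\kappa_\epsilon(y).
\end{displaymath}
\end{lem}

\begin{proof}
Insert $a^{-\lambda}=\Gamma(\lambda)^{-1}\int_0^{+\infty}t^{\lambda-1}e^{-ta}\,\ud t$ and integrate first in $\xi$. This leaves $\Gamma(\lambda)^{-1}\kappa_\epsilon(y)\int_0^{+\infty}t^{\lambda-n-1}e^{-tb}\,\ud t$.
\end{proof}

\begin{lem}\label{lem:decay}
Under the assumptions of Theorem~\ref{thm:density} ii), let $C\subset U$ be compact and $c>0$. There are $A<+\infty$ and $\lambda>n$ such that $|\Psi(f)|\le A(1+|\xi|)^{-\lambda}$ whenever $f\in\LL$, $\Re f\ge c$ and $\Im f=\xi\cdot g_v$ with $v\in C$.
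\end{lem}

\begin{proof}
Put $\beta:=0$ if $\alpha>0$, and $\beta:=n/\theta$ if $\alpha=0$. For each $v$ and each unit vector $e$, there is $\delta>0$ with $\G\{|e\cdot g_v|>\delta\}>\beta+\delta$. By Fatou's lemma this inequality persists near $(v,e)$. By compactness one $\delta$ serves all $v\in C$ and all $e$.

Now use $|f|\ge\max\{c,|\xi\cdot g_v|\}$. If $\alpha>0$, then \eqref{eq:sector} gives
$|\Psi(f)|\le\{\delta\cos(\pi\alpha/2)\}^{-\theta/\alpha}(\delta|\xi|)^{-\theta}$.
If $\alpha=0$ and $\delta|\xi|\geq c$, then $|\Psi(f)|\le c^{-\theta}(\delta|\xi|/c)^{-n-\theta\delta}$. In both cases $|\Psi(f)|\le c^{-\theta}$ by \eqref{eq:CR}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:density}}

\paragraph{\normalfont\itshape Identification of $q_\epsilon$.}
Jensen's inequality gives $\EE(\pt|\nabla g_v|)^n\le\G|\nabla g_v|^n<+\infty$. We may therefore differentiate \eqref{eq:CR} $n$ times under the expectation, obtaining
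\begin{displaymath}
\Psi_v(f)=\frac{\Gamma(\theta+n)}{\Gamma(\theta)}\,\EE\bigl[J(v)(\pt f)^{-\theta-n}\bigr].
\end{displaymath}
Fubini's theorem and Lemma~\ref{lem:cauchy} with $\lambda=\theta+n$ yield
\begin{equation}\label{eq:KR}
q_\epsilon(v)=\EE\bigl[J(v)\,\kappa_\epsilon(\pt g_v)\bigr].
\end{equation}
Let $\Z_u$ be the solution of $\pt g_v=u$, or a point outside $U$ if there is none. By (A2) and a change of variables,
\begin{displaymath}
\int_Aq_\epsilon(v)\,\ud v=\int_{\R^n}\PP(\Z_u\in A)\,\kappa_\epsilon(u)\,\ud u
\end{displaymath}
for Borel $A\subset U$. It is thus enough to prove that
\begin{equation}\label{eq:TV}
\delta(u):=\sup_A|\PP(\Z_u\in A)-\PP(\Z\in A)|\longrightarrow0\qquad\text{as }u\to0.
\end{equation}
Indeed, $q_\epsilon(v)\,\ud v$ then converges in total variation to the law of $\Z$, which is assertion i).

\paragraph{\normalfont\itshape Convergence in total variation.}
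By (A3) and continuity, each pair $(v,e)$ with $|e|=1$ has a compact neighborhood $O$ such that
\begin{displaymath}
\G\{x:e'\cdot g_{v'}(x)\ne0\text{ for all }(v',e')\in O\}>0.
\end{displaymath}
Almost surely this set contains some $X_j$, and countably many such neighborhoods cover all pairs. Hence, almost surely, the vectors $g_v(X_j)$, $j\ge1$, span $\R^n$ for every $v$. Let $\Omega_N$ be the event that (A2) holds and $g_\Z(X_1),\ldots,g_\Z(X_N)$ span $\R^n$. Then $\PP(\Omega_N)\to1$.

Condition on $\mathscr F_N$. By \eqref{eq:split} and (A1), $\Theta(\omega,v):=\pt g_v$ is a $C^1$ function, and (A2) holds for almost every $\omega$. Let $\omega^0$ realize $\Omega_N$, with root $v^0$. The matrix $\partial_\omega\Theta(\omega^0,v^0)$ has columns $g_{v^0}(X_j)-\pt_Ng_{v^0}$. If $e$ is orthogonal to them, then the numbers $e\cdot g_{v^0}(X_j)$ and $e\cdot\pt_Ng_{v^0}$ all coincide. Their weighted average is $e\cdot\Theta(\omega^0,v^0)=0$, so they all vanish and $e=0$. Thus the matrix has rank $n$.

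The implicit function theorem gives a $C^1$ solution $z(u,\omega)$ of $\Theta(\omega,z)=u$ near $(0,\omega^0)$, and $z(0,\cdot)$ is a submersion there. By (A2), $\Z_u=z(u,\omega)$ for almost every such $\omega$. Append $N-n$ suitable coordinates of $\omega$ to $z(u,\omega)$. On a small ball $B$ around $\omega^0$ this produces diffeomorphisms $T_u$ that converge in $C^1$ to $T_0$ as $u\to0$. The images under $T_u$ of a finite absolutely continuous measure on $B$ then converge in total variation. This follows from the change-of-variables formula for continuous compactly supported densities, and by $L^1$ approximation in general.

Countably many such balls cover the set of $\omega$ realizing $\Omega_N$. Split this set into disjoint pieces, each inside one ball. Dominated convergence, first over the pieces and then over $\mathscr F_N$, gives $\limsup_{u\to0}\delta(u)\le1-\PP(\Omega_N)$. Letting $N\to+\infty$ proves \eqref{eq:TV}.

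\paragraph{\normalfont\itshape Removal of the regularization.}
The ratio $\Psi_v(f)/\Psi(f)$ is a polynomial in the quantities $\G(f^{\alpha-j}a_1\cdots a_j)/\G f^\alpha$, where $1\le j\le n$ and the $a_l$ are entries of $\nabla g_v$. This includes the case $\alpha=0$. By (A1) and \eqref{eq:sector}, the ratio is bounded for $\Re f\ge1$ and $v$ in a compact set. Lemma~\ref{lem:decay} and dominated convergence now show that $q_\epsilon(v)$ is continuous in $(\epsilon,v)\in[0,1]\times U$. By part i), $q_0$ is a density of $\Z$.

If $J\equiv1$, apply Lemma~\ref{lem:cauchy} with $\lambda=\theta$ to the right-hand side of \eqref{eq:KR}. This gives
\begin{displaymath}
q_\epsilon(v)=\frac{\Gamma(\theta)}{(2\pi)^n\Gamma(\theta-n)}\int_{\R^n}\Psi(1+\epsilon|\xi|+i\xi\cdot g_v)\,\ud\xi,
\end{displaymath}
and \eqref{eq:q0} follows from Lemma~\ref{lem:decay}.\qed

\subsection{Higher-order moments}

Take $g_{(y,t)}(x)=(y-x,\,t-(x-y)^k)$. The system is triangular with unit diagonal, so (A2) holds with $J\equiv1$. Its root consists of the mean and the $k$-th central moment. For $\xi\neq0$ the polynomial $\xi\cdot g_{(y,t)}$ has finitely many zeros, which form a null set when $\G$ is atomless. Integrating \eqref{eq:q0} in $y$ proves \eqref{eq:central}. Skewness and kurtosis are obtained in the same way from
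\begin{displaymath}
g_{(y,s,t)}(x)=\bigl(y-x,\ s-(x-y)^2,\ t-s^{-k/2}(x-y)^k\bigr),\qquad s>0,\quad k=3,4.
\end{displaymath}
The two lemmas also give transform identities.

\begin{prp}\label{prp:plugin}
Let $g_y=y-\varphi$, $y\in\R^n$, satisfy the assumptions of Theorem~\ref{thm:density} ii). Let $a_y:\X\to[0,+\infty)$ be measurable, continuous in $y$, and such that $\sup_{y\in C}a_y\in\LL$ for compact $C$. Let $\mathfrak A$ be the value of $\pt a_y$ at $y=\pt\varphi$. Then, for $z>0$,
\begin{equation}\label{eq:plugin}
\EE\bigl[(z+\mathfrak A)^{-(\theta-n)}\bigr]=\frac{\Gamma(\theta)}{(2\pi)^n\Gamma(\theta-n)}\int_{\R^n}\Bigl\{\int_{\R^n}\Psi\bigl(z+a_y+i\xi\cdot(y-\varphi)\bigr)\,\ud\xi\Bigr\}\ud y.
\end{equation}
\end{prp}

\begin{proof}
Let $I_\epsilon(y)$ be the inner integral, multiplied by the constant, with $z+\epsilon|\xi|$ in place of $z$. By Lemma~\ref{lem:cauchy},
\begin{displaymath}
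I_\epsilon(y)=\EE\bigl[(z+\pt a_y)^{n-\theta}\kappa_\epsilon(y-\pt\varphi)\bigr]\geq0.
\end{displaymath}
By Lemma~\ref{lem:decay}, $I_\epsilon\to I_0$ boundedly on compact sets. Since $y\mapsto\pt a_y$ is almost surely continuous, $\int\chi I_0=\EE[\chi(\pt\varphi)(z+\mathfrak A)^{n-\theta}]$ for continuous compactly supported $\chi$. Let $\chi\uparrow1$.
\end{proof}

With $n=1$, $\varphi(x)=x$ and $a_y(x)=|x-y|^k$, this is a double-integral counterpart of \eqref{eq:DF} for every absolute central moment.

\section{The scope of Cifarelli--Regazzini-type identities}\label{sec4}

\subsection{Proof of the rank bound}

We prove Theorem~\ref{thm:scope} i). The idea is that an algebraic relation on $\mathcal F$ would give a differential equation for the transform, and hence the same relation among the influence functions. An analytic family need not satisfy any algebraic relation, but it satisfies very accurate approximate ones.

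Assume \eqref{eq:identity}, and suppose that the Hessian of $\Phi_E$ has rank at least $r+2$ at some $w^0$. Choose $I\subset E$ with $r+2$ elements such that $\nabla_I\Phi_E:=(\partial\Phi_E/\partial w_x)_{x\in I}$ is a submersion at $w^0$. Below, $C$ denotes constants independent of $N\geq1$. We use the following consequence of Lagrange interpolation at equally spaced nodes, applied in each variable:
\begin{itemize}
\item[(L)] the coefficients of a polynomial of degree at most $N$ are bounded by $C^N$ times its maximum modulus on any fixed non-degenerate real cube.
\end{itemize}

\paragraph{\normalfont\itshape A pointwise identity.}
The set $\mathcal F$ is compact. By \eqref{eq:CR}, Fubini's theorem and Lemma~\ref{lem:complete},
\begin{equation}\label{eq:pointwise}
F_z(w):=|w|^{-\theta}(z+\Phi_E(w))^{-p}=\int_{\mathcal F}(f\cdot w)^{-\theta}\,m_z(\ud f)
\end{equation}
for all $z\in\mathcal I$ and $w\in(0,+\infty)^E$.

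\paragraph{\normalfont\itshape An auxiliary polynomial.}
Subdivide and rescale the cubes that parametrize $\mathcal F$. This gives bounded holomorphic maps $\psi_1,\ldots,\psi_L$ from the unit polydisc of $\C^r$ to $\C^I$, such that the restriction $f_I$ of each $f\in\mathcal F$ equals some $\psi_l(s)$ with $\max_j|s_j|\le1/2$.

The homogeneous polynomials $Q$ of degree $N$ on $\C^I$ form a space of dimension at least $N^{r+1}/(r+1)!$. Requiring every $Q\circ\psi_l$ to vanish to order $M$ at the origin imposes at most $LM^r$ linear conditions. Hence there is a nonzero solution $Q_N$ with $M=\lfloor cN^{1+1/r}\rfloor$, for a small fixed $c>0$. Normalize it so that its largest coefficient has modulus one. Then $|Q_N\circ\psi_l|\le C^N$ on the polydisc, and the Schwarz lemma gives
\begin{equation}\label{eq:small}
|Q_N(f_I)|\le C^N2^{-M},\qquad f\in\mathcal F.
\end{equation}

\paragraph{\normalfont\itshape Passage to the influence functions.}
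By Baire's theorem, there is a non-degenerate interval $\mathcal I'\subset\mathcal I$ with a dense subset on which the total variation of $m_z$ is bounded. Choose a closed ball $B\subset(0,+\infty)^E$ around $w^0$ so small that the intervals $\{(z+\Phi_E(w))^{-1}:z\in\mathcal I'\}$, $w\in B$, contain a common non-degenerate interval.

Apply the differential operator $Q_N(\nabla_I)$ to \eqref{eq:pointwise}. With $(\theta)_N$ the rising factorial,
\begin{displaymath}
Q_N(\nabla_I)F_z(w)=(-1)^N(\theta)_N\int_{\mathcal F}Q_N(f_I)(f\cdot w)^{-\theta-N}\,m_z(\ud f).
\end{displaymath}
By \eqref{eq:small}, this has modulus at most $N!\,C^N2^{-M}$ for $w\in B$ and $z$ in a dense subset of $\mathcal I'$. The left-hand side is continuous in $z$, so the bound holds on all of $\mathcal I'$. On the other hand, direct differentiation gives
\begin{equation}\label{eq:top}
Q_N(\nabla_I)F_z=\sum_{j=0}^N\frac{a_j(w)}{(z+\Phi_E)^{p+j}},\qquad a_N=(-1)^N(p)_N|w|^{-\theta}Q_N(\nabla_I\Phi_E),
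\end{equation}
where the $a_j$ do not depend on $z$. Apply (L) to the polynomial $\sum_ja_j(w)t^j$, with $t=(z+\Phi_E(w))^{-1}$. Since $N!/(p)_N\le C^N$, we obtain
\begin{displaymath}
|Q_N(\nabla_I\Phi_E(w))|\le C^N2^{-M},\qquad w\in B.
\end{displaymath}
The image $\nabla_I\Phi_E(B)$ contains a non-degenerate cube of $\R^I$. A second application of (L) yields $1\le C^N2^{-M}$. This fails for large $N$, because $M/N\to+\infty$.\qed

\subsection{Polynomial functionals}

We prove Theorem~\ref{thm:scope} ii).

\paragraph{\normalfont\itshape Necessity of finite rank.}
Suppose that $\Phi(P)=\int h\,\ud P^{\otimes m}$ has an $r$-parameter identity on every finite $E$. The function $A(w):=|w|^m\Phi_E(w)$ is a homogeneous polynomial of degree $m$. Its Hessian differs from $|w|^m$ times that of $\Phi_E$ by a matrix $\mathbf 1u^\top+u\mathbf 1^\top$. By part i), its maximal rank $\rho$ is at most $r+3$.

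Apply the constant rank theorem at a point of maximal rank. All values taken by $\nabla A$ near this point are also taken on one affine subspace of dimension $\rho$. There $\nabla A$ is a polynomial map of degree at most $m-1$ in $\rho$ variables. Its values therefore lie in a linear space of dimension at most
\begin{displaymath}
\binom{\rho+m-1}{m-1}\le d_0:=\binom{r+m+2}{m-1}.
\end{displaymath}
The polynomial map $\nabla A$ sends an open set into this space, so all its coefficients belong to it. These coefficients are positive multiples of the vectors $h(\cdot,x_2,\ldots,x_m)|_E$, with $x_j\in E$.

Linear independence of finitely many functions can be detected on a finite set. Hence the sections $h(\cdot,x_2,\ldots,x_m)$ span a space of dimension at most $d_0$ on all of $\X$. If $\varphi_1,\ldots,\varphi_d$ is a basis, then by symmetry $h$ is a linear combination of the products $\varphi_{j_1}\otimes\cdots\otimes\varphi_{j_m}$. So $\Phi$ has finite rank.

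\paragraph{\normalfont\itshape Sufficiency.}
Let $\Phi(P)=R(P\varphi)$, with $R$ a polynomial in $d$ variables. After rescaling, $\sum_j|\varphi_j|\le1/2$. Let $z$ exceed the maximum of $|R|$ on the closed polydisc of radius $2$. Then $(z+R(\zeta))^{-p}=\sum_\nu b_\nu(z)\zeta^\nu$, with $b_\nu(z)=O(2^{-|\nu|})$. For $\zeta$ on the unit torus $\mathbb T^d$,
\begin{displaymath}
(1-\bar\zeta\cdot P\varphi)^{-\theta}=\sum_\nu\frac{(\theta)_{|\nu|}}{\nu!}\,\bar\zeta^{\,\nu}(P\varphi)^\nu,
\end{displaymath}
uniformly in $\zeta$ and $P$. Orthogonality of the monomials under the Haar probability measure $\ud\zeta$, together with \eqref{eq:CR}, gives for every $\G$
\begin{displaymath}
\EE\bigl[(z+\Phi(\pt))^{-p}\bigr]=\int_{\mathbb T^d}\Psi(1-\bar\zeta\cdot\varphi)\sum_\nu\frac{\nu!\,b_\nu(z)}{(\theta)_{|\nu|}}\,\zeta^\nu\,\ud\zeta.
\end{displaymath}
The series converges uniformly, since $\nu!/(\theta)_{|\nu|}$ grows at most polynomially. This is a $d$-parameter identity.\qed

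\subsection{The Gini mean difference and central moments}

We prove Theorem~\ref{thm:scope} iii) by computing ranks. For the Gini mean difference on $n\ge2$ points, let $w$ be an interior probability vector with $\nabla\Phi_E(w)\neq0$, and let $H$ be the Hessian at $w$. If $\sum_xv_x=0$ and $v\neq0$, then
\begin{displaymath}
v^\top Hv=2\sum_{x,x'}|x-x'|v_xv_{x'}=-4\int_\R\Bigl(\sum_{x\le y}v_x\Bigr)^2\ud y<0.
\end{displaymath}
Homogeneity gives $w\cdot\nabla\Phi_E=0$ and $Hw=-\nabla\Phi_E$. Suppose that $H(v+cw)=0$, with $\sum_xv_x=0$. The scalar product with $w$ gives $v\cdot\nabla\Phi_E=0$. The scalar product with $v$ then gives $v=0$, and so $c=0$. Thus $\rho_E=n$.

For the $k$-th central moment $\mu_k$, with mean $\bar x$ and $\mu_1=0$,
\begin{displaymath}
\partial\Phi_E/\partial w_x=|w|^{-1}\bigl\{(x-\bar x)^k-k\mu_{k-1}(x-\bar x)-\mu_k\bigr\}.
\end{displaymath}
If $E$ has more than $k$ points, then $w\mapsto(|w|,\bar x,\mu_2,\ldots,\mu_k)$ is a submersion, and the gradient determines the coefficients of this polynomial in $x$ linearly. From them one recovers smoothly $|w|$, $\bar x$, $\mu_k$ and, if $k\ge3$, also $\mu_{k-1}$. Hence $\rho_E\geq3$ for $k=2$, and $\rho_E\geq4$ for $k\ge3$. Part i) completes the proof.\qed

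\subsection{An interplay with estimating equations}\label{sec:converse}

The rank bound leads back to the setting of Theorem~\ref{thm:density}. Put $\widehat\Phi(w):=|w|\Phi_E(w)$. Its Hessian annihilates $w$, and as a quadratic form on $\{\sum_xv_x=0\}$ it is proportional to that of $\Phi_E$. So its maximal rank $\rho$ is at most $\rho_E(\Phi)$. Near a point of maximal rank, $\nabla\widehat\Phi(w)=f_{s(w)}$, where $s$ is a submersion into $\R^\rho$. Euler's relation and its derivative give
\begin{displaymath}
\Phi(P)=Pf_s,\qquad P(\nabla_sf_s)=0\qquad\text{at }s=s(P).
\end{displaymath}
Thus a functional with an $r$-parameter identity is given, near such a point, by at most $r+2$ estimating equations. For the variance, $f_s=(x-s)^2$.

The functions in \eqref{eq:plugin} do not stay in a compact subset of $\{\Re f>0\}$, so \eqref{eq:plugin} is not literally of the form \eqref{eq:identity}. Such limiting identities obey the same bound when the family is polynomial. Suppose that each $F_z$ is a limit, in the sense of distributions, of linear combinations of functions $(f\cdot w)^{-\theta}$, with $f$ in a fixed family that depends polynomially on $r$ complex parameters. For large $N$, the polynomial $Q_N$ then vanishes identically on the family. So $Q_N(\nabla_I)F_z=0$, and \eqref{eq:top} again gives $\rho_E(\Phi)\le r+1$.

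\section{The Gini mean difference and the Gini index}\label{sec5}

\subsection{The heat kernel}\label{sec:kernel}

We read \eqref{eq:heat} as a product integral. Let $I_1:=[0,1/N]$ and $I_j:=((j-1)/N,j/N]$ for $2\le j\le N$. Then $k^V$ is the pointwise limit of the kernels of
\begin{displaymath}
e^{\partial^2/N}e^{-\G(I_1)V}\cdots e^{\partial^2/N}e^{-\G(I_N)V},
\end{displaymath}
where $e^{\ell\partial^2}$ is convolution with $\nn_{2\ell}$. To see that the limit exists, let $\beta$ be a standard Brownian bridge independent of $\pt$, and put
\begin{displaymath}
Y(x):=b+v(x-\tfrac12)+\sqrt2\,\beta(x).
\end{displaymath}
The kernel of the product at $(b-\frac v2,b+\frac v2)$ is $\nn_2(v)\,\EE\exp\{-\sum_j\G(I_j)V(Y(j/N))\}$. Continuity of paths and bounded convergence give the Feynman--Kac formula
\begin{equation}\label{eq:FK}
k^V\bigl(b-\tfrac v2,b+\tfrac v2\bigr)=\nn_2(v)\,\EE\exp\Bigl\{-\int V(Y(x))\,\G(\ud x)\Bigr\}.
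\end{equation}

\begin{prp}\label{prp:kernel}
Put $\mu:=\M-\frac12$ and $\tau:=\frac12-2\mu^2-\DD$. Then $0\le\tau\le\frac12$, and
\begin{equation}\label{eq:Krep}
K(b,v)=\frac{\nn_2(v)}{\Gamma(\theta)}\,\EE\int_0^{+\infty}t^{\theta-1}\exp\bigl\{-t(1+ib+iv\mu)-\tfrac12t^2\tau\bigr\}\,\ud t.
\end{equation}
\end{prp}

\begin{proof}
Formula \eqref{eq:FK} gives $K(b,v)=\nn_2(v)\,\EE\Psi(1+iY)$. For $\alpha>0$ this uses the gamma integral in $c$, which converges absolutely by \eqref{eq:sector}. By \eqref{eq:CR}, applied conditionally on $Y$,
\begin{displaymath}
\EE\Psi(1+iY)=\EE(1+i\pt Y)^{-\theta}=\frac1{\Gamma(\theta)}\int_0^{+\infty}t^{\theta-1}e^{-t}\,\EE e^{-it\pt Y}\,\ud t.
\end{displaymath}
The covariance of $Y$ is $x+x'-|x-x'|-2xx'$. Given $\pt$, the variable $\pt Y$ is therefore normal, with mean $b+v\mu$ and variance $2\M-\DD-2\M^2=\tau$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:gini}}

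\paragraph{\normalfont\itshape The transform.}
By \eqref{eq:Krep}, $|K(b,v)|\le\nn_2(v)$. So the integrals in \eqref{eq:giniCR} and in the definition of $\Delta$ converge absolutely. For $\sigma>0$,
\begin{displaymath}
\int_\R e^{-itb}\,\nn_\sigma(a+b-i)\,\ud b=e^{t+ita-\sigma t^2/2}.
\end{displaymath}
The factor $e^t$ cancels the damping in \eqref{eq:Krep}, and Fubini's theorem gives
\begin{equation}\label{eq:smoothed}
\int_\R K(b,v)\,\nn_\sigma(a+b-i)\,\ud b=\frac{\nn_2(v)}{\Gamma(\theta)}\,\EE\int_0^{+\infty}t^{\theta-1}e^{it(a-v\mu)-t^2(\tau+\sigma)/2}\,\ud t.
\end{equation}
Take $a=0$ and $\sigma=z-\frac12$, and integrate in $v$. This produces the factor $e^{-t^2\mu^2}$, and $\tau+\sigma+2\mu^2=z-\DD$. Since $\int_0^{+\infty}t^{\theta-1}e^{-st^2/2}\,\ud t=2^{\theta/2-1}\Gamma(\theta/2)s^{-\theta/2}$, we obtain \eqref{eq:giniCR}.

\paragraph{\normalfont\itshape Inversion.}
Taking $\sigma=\frac12$ in \eqref{eq:smoothed} gives
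\begin{displaymath}
\Delta(a,v)=\frac{\nn_2(v)}{\Gamma(\theta)}\,\EE H_{\tau+1/2}(a-v\mu),\qquad H_s(a):=\frac1\pi\int_0^{+\infty}t^{\theta-1}e^{-st^2/2}\sin\Bigl(ta+\frac{\pi\theta}2\Bigr)\ud t.
\end{displaymath}
The phase $e^{i\pi\theta/2}$ was chosen so that
\begin{equation}\label{eq:H}
H_s(a)=\frac1{2\pi i}\int_{c-i\infty}^{c+i\infty}\zeta^{\theta-1}e^{s\zeta^2/2+a\zeta}\,\ud\zeta
\end{equation}
holds with $c=0$. Since $\theta>0$, Cauchy's theorem extends \eqref{eq:H} to every $c>0$. In particular, $|H_s(a)|\le C_ce^{ca}$ for every $c\geq0$, uniformly in $s\in[\frac12,1]$.

Let $\Re\zeta>0$. Use the last bound with $c=0$ for $a\geq0$, and with $c>\Re\zeta$ for $a<0$. It shows that the integral defining $\Lambda$ converges absolutely. Fourier inversion of \eqref{eq:H} on the line $c=\Re\zeta$ gives $\int_\R e^{-\zeta a}H_s(a)\,\ud a=\zeta^{\theta-1}e^{s\zeta^2/2}$. Therefore
\begin{align*}
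\Gamma(\theta)\zeta^{1-\theta}\int_{\R^2}e^{-\zeta a+\eta v}\Delta(a,v)\,\ud a\,\ud v
&=\EE\exp\bigl\{\tfrac12(\tau+\tfrac12)\zeta^2+(\eta-\zeta\mu)^2\bigr\}\\
&=e^{\zeta^2/2+\zeta\eta+\eta^2}\,\EE\exp\{-\zeta^2\DD/2-2\zeta\eta\M\},
\end{align*}
which proves ii).

\paragraph{\normalfont\itshape The distribution functions and the density.}
Since $\zeta_t^2=2it$, part ii) gives
\begin{displaymath}
\Lambda(\zeta_t,-\gamma\zeta_t/2)=\EE e^{-it(\DD-2\gamma\M)},\qquad c_j=\EE\cos(2\pi j\DD).
\end{displaymath}
Given $\mathscr F_N$, the variable $\DD-2\gamma\M$ is a polynomial in $\omega$. Its second derivative in the direction that moves mass from $X_l$ to $X_j$ is $-4|X_j-X_l|$. It is thus non-constant unless $X_1=\cdots=X_N$, an event whose probability tends to zero. A non-constant polynomial of an absolutely continuous vector is absolutely continuous. Hence $\DD-2\gamma\M$ has a density for every $\gamma$, including $\gamma=0$.

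The cosine series of the density of $\DD$ on $[0,1/2]$ is $2+4\sum_jc_j\cos(2\pi jy)$. Its Abel means converge almost everywhere and in $L^1$. Termwise integration gives \eqref{eq:ginicdf}, and the convergence is uniform by the Dirichlet--Jordan theorem. Finally $\M>0$ almost surely, so \eqref{eq:giniindex} is the inversion formula of \citet{Gil51} for $\PP(\DD-2\gamma\M\le0)$.\qed

\subsection{The uniform base probability measure}

Let $V(w)$ be $c\Log(1+iw)$ or $c(1+iw)^\alpha$, with $c\ge0$. Let $k_\ell(w,w')$ be the fundamental solution at time $\ell$ of $\partial_\ell k=\partial^2_{w'}k-Vk$. It is given by the analogue of \eqref{eq:FK} for a bridge of length $\ell$ and Lebesgue measure. For the uniform $\G$ we have $k^V=k_1$.

For $\Re q>0$ and $\Im w\le0$, the function $W:=q+V$ has real part at least $\Re q$. Define
\begin{displaymath}
S(w):=\int_0^wW^{1/2},\qquad\chi:=-W^{-1/4}\bigl(W^{-1/4}\bigr)''=\frac{W''}{4W^{3/2}}-\frac{5(W')^2}{16W^{5/2}}.
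\end{displaymath}
Starting from $u_0^\pm:=1$, set
\begin{align*}
u_{j+1}^\pm(w)&:=\frac12\int_0^{+\infty}\bigl\{1-e^{\pm2(S(w)-S(w\pm t))}\bigr\}\,\chi(w\pm t)\,u_j^\pm(w\pm t)\,\ud t,\\
y_\pm(w;q)&:=W(w)^{-1/4}e^{\mp S(w)}\sum_{j\ge0}u_j^\pm(w).
\end{align*}

\begin{prp}\label{prp:uniform}
The series converge uniformly in $w$, and $y_\pm''=Wy_\pm$. For $\ell>0$ and $w,w'\in\R$,
\begin{equation}\label{eq:uniform}
k_\ell(w,w')=\frac1{4\pi i}\lim_{T\to+\infty}\int_{1-iT}^{1+iT}e^{q\ell}\,y_+(w\vee w';q)\,y_-(w\wedge w';q)\,\ud q.
\end{equation}
\end{prp}

\begin{proof}
Constants may depend on $q$. On $\Im w\leq0$ one has $1+|V|\le C|W|$ and $|V^{(j)}|\le C(1+|V|)|1+iw|^{-j}$ for $j=1,2$. Hence $|\chi|\le C|1+iw|^{-2}$, and
\begin{displaymath}
\varepsilon_\pm(w):=\int_0^{+\infty}|\chi(w\pm t)|\,\ud t\le\frac{C}{1-\Im w}.
\end{displaymath}
Since $\Re W^{1/2}>0$, the exponentials in the recursion have modulus at most one. Induction gives $|u_j^\pm|\le\varepsilon_\pm^{\,j}/j!$. So $u^\pm:=\sum_ju_j^\pm$ converges uniformly, and is holomorphic for $\Im w<0$.

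With $D:=W^{-1/2}\,\ud/\ud w$, differentiation of the summed recursion gives
\begin{displaymath}
Du^\pm(w)=\mp\int_0^{+\infty}e^{\pm2(S(w)-S(w\pm t))}(\chi u^\pm)(w\pm t)\,\ud t,\qquad D^2u^\pm\mp2Du^\pm=W^{-1/2}\chi u^\pm.
\end{displaymath}
The second equation is equivalent to $y_\pm''=Wy_\pm$. The Wronskian
\begin{displaymath}
y_+y_-'-y_+'y_-=2u^+u^-+u^+Du^--u^-Du^+
\end{displaymath}
is therefore constant on the closed lower half-plane. As $\Im w\to-\infty$, we have $u^\pm\to1$ and $Du^\pm\to0$. So the Wronskian equals $2$.

For continuous compactly supported $f$, put $R(w):=\frac12\int_\R y_+(w\vee w')y_-(w\wedge w')f(w')\,\ud w'$. Then $WR-R''=f$. Moreover $R$ is bounded, because $y_+$ is bounded on $[0,+\infty)$ and $y_-$ on $(-\infty,0]$. Let $Z$ be the Brownian motion with generator $\partial^2$ started at $w$. It\^o's formula gives
\begin{displaymath}
R(w)=\EE\int_0^{+\infty}e^{-\int_0^\ell W(Z_t)\,\ud t}f(Z_\ell)\,\ud\ell=\int_\R\int_0^{+\infty}e^{-q\ell}k_\ell(w,w')\,\ud\ell\,f(w')\,\ud w'.
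\end{displaymath}
Both kernels are continuous in $w'$. Hence the Laplace transform of $\ell\mapsto k_\ell(w,w')$ is $\frac12y_+(w\vee w')y_-(w\wedge w')$. Now $|k_\ell|\le(4\pi\ell)^{-1/2}$, and $k_\ell$ is $C^1$ in $\ell>0$ by Brownian scaling and the boundedness of $V'$. Laplace inversion yields \eqref{eq:uniform}.
\end{proof}

Suppose that $\G$ consists of a piecewise constant density and finitely many atoms. By the Markov property in \eqref{eq:FK}, $k^V$ is then a finite composition of two kinds of operators. Each atom $x$ contributes multiplication by $e^{-\G\{x\}V}$. Each intervening interval of constant density contributes the kernel \eqref{eq:uniform}, with $c$ multiplied by that density.

\section{Concluding remarks}\label{sec6}

\subsection{Posterior distributions}

Our theorems allow $\G$ to have atoms, so they apply as stated to the posterior of a Dirichlet process. Let now $\alpha>0$ and let $\G$ be atomless. Suppose that a sample of size $N$ shows distinct values $x_1,\ldots,x_l$ with multiplicities $n_1,\ldots,n_l$. By \citet{Pit96}, the posterior is the law of a mixture of the $\delta_{x_j}$ and of a Pitman--Yor process with parameters $(\alpha,\theta+l\alpha)$. The weights are independent of that process and are Dirichlet with parameters $(n_1-\alpha,\ldots,n_l-\alpha,\theta+l\alpha)$. Two applications of \eqref{eq:CR} give
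\begin{displaymath}
\EE\bigl[(\pt f)^{-(\theta+N)}\mid\text{data}\bigr]=(\G f^\alpha)^{-\theta/\alpha-l}\prod_{j=1}^lf(x_j)^{\alpha-n_j}.
\end{displaymath}
The proof of Theorem~\ref{thm:gini} applies with this identity in place of \eqref{eq:CR}. In the definition of $K$, the shape $\theta/\alpha$ becomes $\theta/\alpha+l$, and multiplication by $(1+iw)^{\alpha-n_j}$ is inserted at time $x_j$. Elsewhere $\theta$ becomes $\theta+N$.

\subsection{Open problems}

Theorem~\ref{thm:scope} concerns identities that hold for all base probability measures. It leaves open whether $\DD$ has an elementary law for some special $\G$ with infinite support. We have not determined the smoothness of the density of $\DD$. Nor have we studied numerical evaluation, which will need care because the integrals defining $c_j$ involve large cancellations as $j$ grows. Finally, the reduction to \eqref{eq:heat} depends on the Markov property of the Brownian bridge. The kernel $\|x-x'\|$ on $\R^d$, $d\ge2$, has infinite rank and no such one-dimensional structure, and its treatment seems to require a new idea.

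\end{document}
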